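# Full reflection of stationary sets of arbitrary order

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The stationary sets of regular cardinals below $\kappa$ are ranked by reflection, and the height $o(\kappa)$ of this ranking measures how Mahlo $\kappa$ is. Full Reflection asks that each such set reflect at almost all points of every set of higher rank. Jech and Shelah found the strength of this axiom for heights up to $\kappa^+$.

We show that one $\Sigma^2_1$-indescribable cardinal suffices for Full Reflection with any prescribed value of $o(\kappa)$, including $\kappa^{++}$ and beyond. We also continue the level-by-level equiconsistency, at indecomposable heights, from $\kappa^+$ to the first level of $L$ above $\kappa^+$ that satisfies $\mathrm{ZF}^-$. It follows that our hypothesis for large heights is necessary, except possibly for the Power Set Axiom.

## 1. Results

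Let $\kappa$ be an uncountable regular limit cardinal. Let $Reg$ be the set of such cardinals below $\kappa$, and let $Sing=\kappa-Reg$. "Almost all" means all outside a nonstationary set. For stationary $S,T\subseteq\kappa$ put
$$Tr(S)=\{\alpha<\kappa: S\cap\alpha\text{ is stationary in }\alpha\},$$
and write $S<T$ if almost all points of $T$ lie in $Tr(S)$. This relation is well founded [5]. As in [7], the *order* $o(S)$ of a stationary $S\subseteq Reg$ is its rank among the stationary subsets of $Reg$, and $o(\kappa)$ is the supremum of the ordinals $o(S)+1$. Counting sets gives $o(\kappa)<(2^\kappa)^+$.

**Full Reflection at $\kappa$.** *If $T\subseteq Reg$ is stationary, then $S<T$ for every stationary $S\subseteq Sing$ and for every stationary $S\subseteq Reg$ with $o(S)<o(T)$.*

Jech and Shelah [6] proved that for $\eta\le\kappa^+$, Full Reflection together with $o(\kappa)\ge\eta$ has the strength of a $\Pi^1_\eta$-indescribable cardinal (see also [1] for this hierarchy). Jech and Witzany [7] obtained orders above $\kappa^+$ from coherent sequences of measures. Gitik and Witzany [3] obtained Full Reflection at a measurable cardinal from a single measure. All these models satisfy GCH, so they have $o(\kappa)<\kappa^{++}$. The lower bound in [6] stops at $\kappa^+$.

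We measure higher orders by the levels $J_\gamma$ of Jensen's hierarchy.

**Definition** ($V=L$). An inaccessible $\kappa$ is *$\Sigma^2_1(\eta)$-indescribable* if the following holds for all $A\subseteq H_{\kappa^+}$ in $J_{\kappa^++\eta}$, all $Y\subseteq V_\kappa$ and all first order $\varphi$. If $\langle H_{\kappa^+},\in,A\rangle\models\varphi(\kappa,Y)$, then there are an inaccessible $\lambda<\kappa$ and $A'\subseteq H_{\lambda^+}$ with $\langle H_{\lambda^+},\in,A'\rangle\models\varphi(\lambda,Y\cap V_\lambda)$.

With no restriction on $A$ this is ordinary $\Sigma^2_1$-indescribability. Let $\delta_\kappa$ be the least $\delta>(\kappa^+)^L$ such that $J_\delta$ satisfies $\mathrm{ZF}^-$, that is, ZF without Power Set. Then $\delta_\kappa<(\kappa^{++})^L$.

**Theorem A.** *Assume Full Reflection at all $\lambda\le\kappa$. Let $\eta\le\delta_\kappa$ be a nonzero multiple of $\omega^\omega$. If $o(\kappa)\ge\eta$, then $\kappa$ is $\Sigma^2_1(\eta)$-indescribable in $L$.*

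**Theorem B.** *Assume GCH. Let $\Theta>\kappa$ be regular and let $\eta<\Theta^+$. Suppose that one of the following holds:*

*(a) $\kappa$ is $\Sigma^2_1$-indescribable;*

*(b) $V=L$, $\Theta=\kappa^+$, $\eta=\omega^\nu\le\delta_\kappa$ with $\nu>1$, and $\kappa$ is $\Sigma^2_1(\eta)$-indescribable.*

*Then there is a cofinality preserving generic extension in which Full Reflection holds at all $\lambda\le\kappa$, GCH holds below $\kappa$, $2^\kappa=\Theta$, and $o(\kappa)=\eta$.*

So in case (a) every order allowed by the counting bound occurs. If the ground model has no inaccessible above $\kappa$, then the extension satisfies Full Reflection everywhere.

**Corollary 1.** *Let $\eta=\omega^\nu\le\delta_\kappa$ with $\nu\ge\omega$. Then $\kappa$ is $\Sigma^2_1(\eta)$-indescribable in $L$ if and only if some generic extension of $L$ satisfies $o(\kappa)\ge\eta$ and Full Reflection at all $\lambda\le\kappa$.*

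Examples, computed in $L$, are $\kappa^+\cdot\omega$, $(\kappa^+)^2$, the first admissible ordinal above $\kappa^+$, and $\delta_\kappa$.

**Corollary 2.** *Full Reflection everywhere, together with a cardinal $\kappa$ such that $o(\kappa)\ge\kappa^{++}$, is consistent relative to a $\Sigma^2_1$-indescribable cardinal. Conversely, it implies that $J_{\delta_\kappa}$ satisfies $\mathrm{ZFC}^-+$ "$\kappa^+$ exists and $\kappa$ is $\Sigma^2_1$-indescribable".*

The two bounds in Corollary 2 do not quite meet. We have not been able to replace $\mathrm{ZFC}^-$ by ZFC, so the exact strength of orders above $\delta_\kappa$ remains open.

Several ingredients are borrowed. Lemma 2.3 is the coherence argument of [6, §2], which goes back to Magidor [9]. Iterated club shooting controlled by one filter for each order comes from [6], [7] and [3], and Lemma 3.4 ends as the corresponding proof in [3] does. The tests of Section 3 are modelled on the "plus" forms of forcing axioms [2]. Lottery sums are from Hamkins [4]. Neeman and Schimmerling [10] used $\Sigma^2_1$-indescribability to reflect forcing notions in a similar way.

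## 2. Proof of Theorem A

In this section Full Reflection holds at all $\lambda\le\kappa$, and $\alpha,\beta,\lambda$ range over uncountable regular limit cardinals $\le\kappa$. Put $\lambda^*=(\lambda^+)^L$ and $\mathcal P_\lambda=P(\lambda)\cap L$. "For almost all $\beta\in M\cap\alpha$" refers to the club filter on $\alpha$. We constantly use that a nonstationary subset of $\lambda$ is nonstationary in almost every $\alpha<\lambda$.

Fix $\lambda$. For $\zeta<o(\lambda)$ choose $S_\zeta\subseteq\lambda$ of order $\zeta$ and put $M_\zeta=Tr(S_\zeta)$. For larger $\zeta$ put $M_\zeta=\emptyset$. Let $E_\zeta=M_\zeta-M_{\zeta+1}$. For $\alpha\in M_\zeta$, let $\zeta(\alpha)$ be the order of $S_\zeta\cap\alpha$ in $\alpha$.

**Lemma 2.1.** *The following hold modulo nonstationary sets.*

*(a) A stationary $T\subseteq Reg$ has order $>\zeta$ iff $T\subseteq M_\zeta$. We have $M_{\zeta+1}=Tr(M_\zeta)$. If $\zeta+1<o(\lambda)$ then $E_\zeta$ is stationary. Every stationary subset of $E_\zeta$ reflects at all points of $M_{\zeta+1}$.*

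*(b) The function $\zeta(\cdot)$ does not depend on the choice of $S_\zeta$. The set and the function that $\alpha$ attaches to the order $\zeta(\alpha)$ are the restrictions of $M_\zeta$ and $\zeta(\cdot)$ to $\alpha$.*

*(c) If $\xi<\zeta$ then $\xi(\alpha)<\zeta(\alpha)$. Moreover $0(\alpha)=0$, and $(\zeta+\nu)(\alpha)=\zeta(\alpha)+\nu$ for countable $\nu$.*

*Proof.* (a) The first assertion is Full Reflection. It shows that sets of equal order have equal traces. If $M_\zeta$ is stationary, it has order $>\zeta$ and almost contains $S_{\zeta+1}$, so it has order $\zeta+1$. Since $M_\zeta<M_\zeta$ fails, $E_\zeta$ is stationary. Every stationary subset of $E_\zeta$ has order $\zeta+1$.

(b) Two sets of order $\zeta$ have the same trace. So for almost all $\alpha\in M_\zeta$ their restrictions to $\alpha$ have the same trace and, by (a) at $\alpha$, the same order. For the second assertion, use $S_\zeta\cap\alpha$ as the set of order $\zeta(\alpha)$.

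(c) The relation $S_\xi<S_\zeta$ restricts to almost all $\alpha\in M_\zeta$. The set $Reg$ has order $0$. Passing to the trace adds $1$ to the order. If $\zeta_n$ increases to $\zeta<o(\lambda)$, then $\bigcap_nM_{\zeta_n}$ has order $\zeta$. These three facts hold at $\alpha$ as well as at $\lambda$, and we induct on $\nu$. ∎

The theorem follows from the next lemma.

**Lemma 2.2.** *For all $\lambda$ and $\omega\le\zeta<o(\lambda)$ there are ordinals $t^\lambda_\zeta>\lambda^*$, nondecreasing in $\zeta$, with the following properties. Put $\mathcal J^\lambda_\zeta=J_{t^\lambda_\zeta}$. Each $x\in\mathcal J^\lambda_\zeta$ has* restrictions *$x|\alpha\in\mathcal J^\alpha_{\zeta(\alpha)}$, defined for almost all $\alpha\in M_\zeta$ and independent of $\zeta$ modulo nonstationary sets. For any given parameters and almost all $\alpha\in M_\zeta$:*

1. *$\varphi(\bar x)\leftrightarrow\varphi(\bar x|\alpha)$ for $\Sigma_0$ formulas $\varphi$;*
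2. *$Y|\alpha=Y\cap\alpha$ for $Y\in\mathcal P_\lambda$, and $L_{\lambda^*}|\alpha=L_{\alpha^*}$;*
3. *$(x|\alpha)|\beta=x|\beta$ for almost all $\beta\in M_\zeta\cap\alpha$.*

*Moreover:*

4. *in $\mathcal J^\lambda_\zeta$ every nonempty set is an image of $\mathcal P_\lambda$;*
5. *if $\zeta$ is a limit ordinal, $\zeta'=\zeta+\omega^3+\omega<o(\kappa)$, and $\mathcal J^\kappa_\zeta\not\models\mathrm{ZF}^-$, then $t^\kappa_{\zeta'}>t^\kappa_\zeta$.*

Indeed, (5) gives by induction
$$t^\kappa_{\omega^4\cdot\xi}\ \ge\ \min(\kappa^*+\xi,\ \delta_\kappa)\qquad(\xi\ge1,\ \omega^4\cdot\xi<o(\kappa)).$$
Let $A\in J_{\kappa^*+\eta}$ and suppose $\langle L_{\kappa^*},\in,A\rangle\models\varphi(\kappa,Y)$, where we may take $Y\in\mathcal P_\kappa$. Since $\omega^4\cdot\eta=\eta$, we have $A\in\mathcal J^\kappa_\zeta$ for some $\zeta<\eta$. The set $M_\zeta$ is stationary. By (1) and (2), almost all $\alpha\in M_\zeta$ satisfy $\langle L_{\alpha^*},\in,A|\alpha\rangle\models\varphi(\alpha,Y\cap\alpha)$. This is Theorem A.

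The rest of the section proves Lemma 2.2. Call a family $R_\alpha\subseteq\mathcal P_\alpha$ $(\alpha\in M_\zeta\cup\{\lambda\})$ *exact on $M_\zeta$* if, for $\alpha=\lambda$ and for almost all $\alpha\in M_\zeta$, each $Y\in\mathcal P_\alpha$ satisfies
$$(Y\in R_\alpha\leftrightarrow Y\cap\beta\in R_\beta)\quad\text{for almost all }\beta\in M_\zeta\cap\alpha .$$

**Lemma 2.3.** *If the family is exact on $M_\zeta$ and $R_\lambda=\emptyset$, then $R_\alpha=\emptyset$ for almost all $\alpha\in M_{\zeta+1}$.*

*Proof.* Suppose $R_\alpha\ne\emptyset$ on a stationary $T\subseteq M_{\zeta+1}$. Whenever $R_\alpha\ne\emptyset$, let $Y_\alpha$ be its $<_L$-least member. Let $\gamma_\alpha>\alpha$ be the least limit ordinal such that $L_{\gamma_\alpha}$ contains $Y_\alpha$ and is pointwise definable from ordinals $\le\alpha$. Let $Z_\alpha$ be the theory of $L_{\gamma_\alpha}$, with one constant for $\alpha$, one for $Y_\alpha$, and one for each $\nu<\alpha$. Write $Z_\alpha\restriction\beta$ for the part that uses only $\nu<\beta$.

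Take $\alpha\in T$ at which exactness holds. For almost all $\beta<\alpha$, the Skolem hull of $\beta\cup\{\alpha\}$ in $L_{\gamma_\alpha}$ contains $Y_\alpha$, meets $\alpha$ in $\beta$, and collapses to some $L_\gamma$. The $<_L$-predecessors of $Y_\alpha\cap\beta$ in $\mathcal P_\beta$ are then the sets $Y\cap\beta$, for $Y<_LY_\alpha$ in the hull. By exactness and normality, $Y_\beta=Y_\alpha\cap\beta$ for almost all $\beta\in M_\zeta\cap\alpha$. The minimality of $\gamma_\alpha$ is first order over $L_{\gamma_\alpha}$, so for these $\beta$ we have $\gamma=\gamma_\beta$ and $Z_\beta=Z_\alpha\restriction\beta$.

Any two stationary subsets of $E_\zeta$ reflect at a common such $\alpha$. So $Z_\beta$ is defined for almost all $\beta\in E_\zeta$, and for each sentence, either it or its negation lies in almost all these $Z_\beta$. By normality there is a theory $Z$ with $Z\restriction\beta=Z_\beta$ for almost all $\beta\in E_\zeta$.

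The term model of $Z$ is well founded, because each countable part of it appears in some $Z_\beta$. Hence it is a level of $L$. It contains a set $Y\subseteq\lambda$ with $Y\cap\beta=Y_\beta\in R_\beta$ for almost all $\beta\in E_\zeta$. By exactness $Y\in R_\lambda$, a contradiction. ∎

We use the following facts from [8].

- $J_{t+1}$ is the rudimentary closure of $J_t\cup\{J_t\}$.
- A $\Sigma_0$ statement about values of rudimentary functions is a $\Sigma_0$ statement about their arguments.
- Jensen's auxiliary hierarchy, the order $<_J$, and the map $y\mapsto\{x:x<_Jy\}$ are uniformly $\Sigma_1$ over the levels $J_t$.
- A transitive rudimentarily closed union of auxiliary levels is some $J_t$.

Note that restrictions satisfying (1) preserve $\Sigma_1$ statements. So they commute with total functions that are uniformly $\Sigma_1$.

While $\lambda$ is fixed, we write $\mathcal J_\zeta[\alpha]$ for $\mathcal J^\alpha_{\zeta(\alpha)}$ and $\mathcal J_\zeta[\lambda]$ for $\mathcal J^\lambda_\zeta$. Exactness for subsets of these structures is defined as above, with $x|\beta$ in place of $Y\cap\beta$.

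**Lemma 2.4.** *Assume (1)–(4) at stage $\sigma\le\xi$. Let the family $R_\alpha\subseteq\mathcal J_\sigma[\alpha]$ be exact on $M_\xi$, and let $y$ be the $<_J$-least member of $R_\lambda$. Then $y|\alpha$ is the $<_J$-least member of $R_\alpha$ for almost all $\alpha\in M_{\xi+1}$.*

*Proof.* We may assume that $y$ has predecessors. Let $F\in\mathcal J_\sigma[\lambda]$ map $\mathcal P_\lambda$ onto them. Then $F|\alpha$ maps $\mathcal P_\alpha$ onto the predecessors of $y|\alpha$. Apply Lemma 2.3 to the sets $\{Y\in\mathcal P_\alpha:(F|\alpha)(Y)\in R_\alpha\}$. ∎

**Adding one level.** Suppose that restrictions between levels $J_{t(\alpha)}$ and $J_{t(\beta)}$ preserve all first order formulas. For rudimentary $f$ put
$$f(J_{t(\alpha)},\bar x)|\beta=f(J_{t(\beta)},\bar x|\beta).$$
This extends the restrictions to the next level and preserves (1) and (3).

Suppose also that $J_t$ satisfies (4) but not $\mathrm{ZF}^-$. Then Collection fails, so some definable function maps $\mathcal P_\alpha$ onto a cofinal set of auxiliary levels. By (4), some definable function maps $\mathcal P_\alpha$ onto $J_t$. Hence $J_{t+1}$ satisfies (4).

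**The construction.** We proceed by recursion on $\lambda$, and then on $\zeta$. The structure changes only at limit stages. At limits of limit ordinals we take unions.

*Stage $\omega$.* For $x\in L_{\lambda^*}$, take $\gamma<\lambda^*$ with $x,\lambda\in L_\gamma$. Take in $L$ a continuous chain of $\lambda$ small elementary submodels with union $L_\gamma$. Let $x|\alpha$ be the image of $x$ under the collapse of the $\alpha$th model. On a club this is independent of the choices and satisfies (1) and (3).

Every $x\in L_{\lambda^*}$ is coded by some $Y\in\mathcal P_\lambda$, and then $Y\cap\alpha$ codes $x|\alpha$ for almost all $\alpha$. If $Y$ is not a code, then almost no $Y\cap\alpha$ is one.

By induction on $n$, for all $\lambda$ at once, $\Sigma_n$ formulas are absolute between $L_{\lambda^*}$ and $L_{\alpha^*}$ for almost all $\alpha\in M_n$. For the inductive step, a true existential statement restricts together with its witness. To a false one apply Lemma 2.3, taking for $R_\alpha$ the set of codes of witnesses. So all formulas are preserved on $M_\omega$. Add one level, and put $t^\lambda_\omega=\lambda^*+1$. The decoding map gives (4).

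*From a limit $\zeta$ to $\zeta+\omega<o(\lambda)$.* Put $N_n=\bigcup_{n\le k<\omega}E_{\zeta+k}$. "Eventually" means almost everywhere on some $N_n$. Consider the following condition.

> $(+)$ For some $n$ and almost all $\alpha\in N_n$, the structure $\mathcal J_\zeta[\alpha]$ does not satisfy $\mathrm{ZF}^-$, and each first order statement about its elements is preserved by restriction to almost all $\beta\in N_n\cap\alpha$.

If $(+)$ holds, let $B_\alpha$ be the next level after $\mathcal J_\zeta[\alpha]$, with the extended restrictions. Otherwise let $B_\alpha=\mathcal J_\zeta[\alpha]$.

A *thread* is a function $h$ on some $N_n$, with $h(\alpha)\in B_\alpha$, such that $h(\alpha)|\beta=h(\beta)$ for almost all $\alpha\in N_n$ and almost all $\beta\in N_n\cap\alpha$. Consider threads under eventual equality and eventual membership.

**Lemma 2.5.** *The threads form a structure isomorphic to a level $J_t$ that satisfies (4). For $x\in\mathcal J^\lambda_\zeta$, the thread $\alpha\mapsto x|\alpha$ corresponds to $x$.*

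*Proof.* Consider a $\Sigma_0$ statement about threads on $N_n$. If it holds on a stationary subset of $E_{\zeta+k}$, where $k\ge n$, then by Lemma 2.1(a) and (1) it holds almost everywhere on $N_{k+1}$. The same applies to its negation. So it has one truth value almost everywhere on $N_n$.

Threads are closed under total functions that are uniformly $\Sigma_1$ in the parameter $\mathcal P_\alpha$. These include the rudimentary functions, least witnesses for bounded quantifiers, the least auxiliary level containing a set, and the least map of $\mathcal P_\alpha$ onto a nonempty set. In particular, Łoś's theorem holds for $\Sigma_0$ formulas.

By normality, a thread with $h(\alpha)<\alpha$ is eventually constant. Likewise a thread with $h(\alpha)\subseteq\alpha$ is eventually $Y\cap\alpha$, for some $Y\subseteq\lambda$ whose proper initial segments are in $L$.

Suppose that $g$ eventually belongs to a thread $h$ on $N_n$. Let $F(\alpha)$ be the least map of $\mathcal P_\alpha$ onto $h(\alpha)$. Then $g$ is eventually $F(\alpha)(Y\cap\alpha)$ for such a $Y$, and this is a thread on the same $N_n$. So an infinite descending sequence of threads could be realized on one $N_n$, which is impossible.

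The threads therefore collapse to a level $J_t$. The sets $Y$ above belong to $J_t$, hence to $\mathcal P_\lambda$, and (4) follows. Finally, if $F\in\mathcal J^\lambda_\zeta$ maps $\mathcal P_\lambda$ onto $x$, then the members of the thread of $x$ are exactly the threads of the sets $F(Y)$. By $\in$-induction the thread of $x$ collapses to $x$. ∎

Let $\mathcal J^\lambda_{\zeta+\omega}$ be this level, and call the image of a thread its *value*.

By Lemma 2.1, almost every $\alpha\in M_{\zeta+\omega}$ builds its own stage $\zeta(\alpha)+\omega$ from the sets $N_n\cap\alpha$, up to a finite shift of the index. It also makes the same decision about $(+)$, since a stationary set of exceptions in $N_n$ reflects at $\alpha$. If $x$ is the value of $h$, let $x|\alpha$ be the value of $h\restriction\alpha$ at $\alpha$.

By Lemma 2.5 at $\alpha$, this agrees with the earlier restrictions. Properties (1)–(3) hold because eventual truth at $\lambda$ passes to almost all $\alpha$. This completes the construction.

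**Proof of (5).** Orders now refer to $\kappa$. Put $\tau=\zeta+\omega^3$ and suppose that $\mathcal J^\kappa_\zeta=\mathcal J^\kappa_{\tau+\omega}=J_\delta$. We show that $J_\delta\models\mathrm{ZF}^-$.

**Sublemma 2.2.1.** *Let $\zeta\le\xi<\tau$. For $\lambda=\kappa$ and almost all $\lambda\in M_{\xi+\omega}$, every $x\in\mathcal J_\xi[\lambda]$ satisfies $x|\alpha\in\mathcal J_\zeta[\alpha]$ for almost all $\alpha\in E_\xi\cap\lambda$.*

*Proof.* This is clear for $\kappa$. For $\lambda\in M_{\xi+1}$ let $R_\lambda$ be the set of counterexamples $x$, and let $c(\lambda)$ be the least one, if there is any.

By (3) and Lemma 2.1(a), this family is exact on $M_{\xi+1}\cap\lambda$ for almost all $\lambda$. By Lemma 2.4, whenever $c(\lambda)$ exists for such a $\lambda$, we have $c(\lambda)|\alpha=c(\alpha)$ for almost all $\alpha\in M_{\xi+2}\cap\lambda$.

Suppose $c$ is defined on a stationary subset of $M_{\xi+\omega}$. Then it is defined almost everywhere on each $E_{\xi+k}$ with $k\ge2$, since a stationary set of exceptions would reflect at one of those points. So $c$ is a thread at $\kappa$. Its value is some $x\in J_\delta=\mathcal J^\kappa_\zeta$, and $c(\alpha)=x|\alpha$ eventually. But $x|\alpha\notin R_\alpha$ for almost all $\alpha$, by (3). ∎

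Call a stage $\sigma$ *$n$-exact* if, for $\lambda=\kappa$ and almost all $\lambda\in M_\sigma$, each $\Sigma_n$ or $\Pi_n$ statement true in $\mathcal J_\sigma[\lambda]$ restricts to a true statement of $\mathcal J_\sigma[\alpha]$ for almost all $\alpha\in M_\sigma\cap\lambda$. Every stage is $0$-exact.

**Sublemma 2.2.2.** *Let $\sigma<\rho$ be among the ordinals $\zeta+\omega^2\cdot m$, $m\le\omega$. If $\sigma$ is $n$-exact, then $\rho$ is $(n+1)$-exact.*

*Proof.* Let $\lambda$ be $\kappa$, or a point of $M_\rho$ outside the countably many relevant nonstationary sets. Then $\mathcal J_\rho[\lambda]=\bigcup_{\xi<\rho}\mathcal J_\xi[\lambda]$. For $\bar x$ in this structure, say that $\varphi(\bar x)$ *holds in the limit* if, for all large $\xi<\rho$,
$$\mathcal J_\sigma[\alpha]\models\varphi(\bar x|\alpha)\quad\text{for almost all }\alpha\in E_\xi\cap\lambda .$$
This makes sense by Sublemma 2.2.1.

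Let $\varphi$ be $\Sigma_{n+1}$, and let $\xi<\xi'$ be large. Suppose $\varphi(\bar x|\alpha)$ holds on a stationary subset of $E_{\xi'}\cap\lambda$. By $n$-exactness it passes down from these $\alpha$. By Lemma 2.1(a) it therefore holds almost everywhere on $E_\xi\cap\lambda$. So exactly one of $\varphi,\neg\varphi$ holds in the limit.

We claim that a $\Sigma_m$ formula, $m\le n+1$, holds in the limit iff it is true in $\mathcal J_\rho[\lambda]$. For $m=0$ this is (1). In the inductive step one direction is immediate. For the other, suppose that $\exists y\,\psi(y,\bar x)$ holds in the limit, with $\psi$ in $\Pi_{m-1}$.

Fix a large limit ordinal $\xi<\rho$. For $\alpha\in\bigcup_kE_{\xi+k}$ let $h(\alpha)$ be the least witness in $\mathcal J_\sigma[\alpha]$. By $n$-exactness and Lemma 2.4, applied at $\alpha$, the function $h$ is a thread at $\lambda$. Let $y\in\mathcal J_{\xi+\omega}[\lambda]$ be its value.

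For large $\xi'<\rho$ and almost all $\alpha\in E_{\xi'}\cap\lambda$, the element $y|\alpha$ lies in $\mathcal J_\sigma[\alpha]$ and is the value of $h\restriction\alpha$. By Lemma 2.5, $(y|\alpha)|\beta=h(\beta)$ for stationarily many $\beta<\alpha$. Now $n$-exactness at $\alpha$ gives $\mathcal J_\sigma[\alpha]\models\psi(y|\alpha,\bar x|\alpha)$. So $\psi(y,\bar x)$ holds in the limit, and by induction it is true. This proves the claim.

Truth in the limit is a countable conjunction of "almost all" statements. By (3) it passes from $\lambda$ to almost all points of $M_\rho\cap\lambda$. Together with the claim, this gives $(n+1)$-exactness. ∎

Thus $\zeta+\omega^2\cdot n$ is $n$-exact for each $n$, and so $\tau$ is $n$-exact for every $n$. If $J_\delta\not\models\mathrm{ZF}^-$, then $(+)$ holds at stage $\tau$. The thread $\alpha\mapsto\mathcal J_\tau[\alpha]$ then differs from every old thread, so $t^\kappa_{\tau+\omega}>\delta$. This contradiction proves Lemma 2.2 and Theorem A. ∎

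## 3. Proof of Theorem B: the forcing at $\kappa$

In this section $\kappa$ is inaccessible, $\Theta>\kappa$ is regular with $\Theta^\kappa=\Theta$, and $\langle A_\xi:\xi<\eta\rangle$ is any sequence of subsets of $\kappa$. We describe a forcing that yields Full Reflection at $\kappa$. It yields $o(\kappa)=\eta$ if certain ideals are proper, which Section 4 will arrange.

An *iteration* is a $<\kappa$-support iteration whose $\beta$th step shoots a club through a set $\dot B_\beta\subseteq\kappa$, using closed bounded sets ordered by end-extension. We require that $\dot B_\beta$ be nonempty and contain all members of $Sing$ above its least element. The following facts are standard; see [6, §3].

- Conditions may be taken to be ground model functions whose values are closed bounded sets.
- For each $\nu<\kappa$ there is a $\nu$-closed dense set, so no sequences of length $<\kappa$ are added. The $\kappa^+$-chain condition holds.
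- Stationary subsets of $Sing$ remain stationary.
- An iteration keeps its conditions after forcing with another, so any two iterations commute.

The part of an iteration below a condition $p$ is equivalent to an iteration: delete from $\dot B_\beta$ the ordinals $\le\max p(\beta)$.

An iteration is *short* if its length is below $\Theta$. By the chain condition, a name for a short iteration can be given a fixed short length by adding steps with $B=\kappa$. We do this tacitly.

For a filter $g$ put $\dot S^g=\{\gamma:\exists q\in g\ \,q\Vdash\gamma\in\dot S\}$. For $Q\in X\prec H_\chi$, with $\chi$ large, a filter on $Q\cap X$ is *$X$-generic* if it meets every maximal antichain of $Q$ that belongs to $X$.

**Definition 3.1.** We define the following by recursion on $\mu\le\eta$, in the ground model and in all its extensions by short iterations. The last two clauses are for $\mu<\eta$.

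- A set $S\subseteq\kappa$ is *$\mu$-large* if $S\cap Sing$ is stationary or $S\notin I_\zeta$ for some $\zeta<\mu$.
- A *$\mu$-iteration* is a short iteration in which each $\kappa-\dot B_\beta$ is forced to lie in $I_\zeta$ for all $\zeta<\mu$.
- A *$\mu$-test* consists of a $\mu$-iteration $R$ and, for each $i<\kappa$, an ordinal $\xi_i<\eta$, an $R$-name $\dot\nu_i$ for an ordinal below $\kappa$, and an $R$-name $\dot S_i$ for a $\mu$-large set. A cardinal $\lambda\in Reg$ *passes* the test if there is a filter $g\subseteq R$ such that for all $i<\lambda$:
  - $\lambda\in A_{\xi_i}$ iff $\xi_i=\mu$;
  - some member of $g$ decides $\dot\nu_i$, with value below $\lambda$;
  - $\dot S_i^g\cap\lambda$ is stationary in $\lambda$.
- $A\in I_\mu$ if some $\mu$-test is passed by no member of $A$.

Formally, the recursion defines the set of triples $(R,r,\dot A)$ with $R$ short, $\dot A$ a nice name, and $r\Vdash\dot A\in I_\mu$.

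Clearly $I_\mu$ contains $Sing$, $\kappa-A_\mu$, and every $A_\xi$ with $\xi\ne\mu$. It also contains the complement of any club $C$: let $\dot\nu_i$ name the least element of $C$ above $i$.

**Lemma 3.2.** *Let $P$ be a $\mu$-iteration. Parts (b)–(d) are for $\mu<\eta$.*

*(a) Forcing with $P$ preserves $\mu$-largeness and its failure, and every $\mu$-iteration remains one.*

*(b) Every $\mu$-test remains one and is passed by the same cardinals. So members of $I_\mu$ remain in $I_\mu$.*

*(c) $I_\mu$ is an ideal, possibly improper.*

*(d) If $P$ is a $(\mu+1)$-iteration and $A\notin I_\mu$, then $P\Vdash A\notin I_\mu$.*

*Proof.* We induct on $\mu$, in all the models of Definition 3.1 at once.

(a) The first assertion follows from (b) and (d) for $\zeta<\mu$, together with the preservation of stationary subsets of $Sing$. Let $R$ be a $\mu$-iteration, $\beta$ one of its stages, and $\zeta<\mu$. By (a) for $\zeta$, $P$ is still a $\zeta$-iteration after forcing with $R\restriction\beta$. By (b) for $\zeta$ in that model, $\kappa-\dot B_\beta$ remains in $I_\zeta$ after forcing with $P$. Since the two forcings commute, $R$ remains a $\mu$-iteration.

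(b) By (a), $P$ is a $\mu$-iteration after forcing with the iteration $R$ of the test. So the sets $\dot S_i$ remain $\mu$-large. A filter witnessing that $\lambda$ passes can be replaced by one generated by at most $\lambda$ conditions, and that filter lies in the ground model.

Parts (c) and (d) use the following device.

**Sublemma 3.2.1.** *Let $P$ have length $\gamma$. For each $\beta\le\gamma$, let finitely many $P\restriction\beta$-names for $\mu$-tests be given. Then there is a $\mu$-test such that whenever $\lambda$ passes it, there are $X\prec H_\chi$ and an $X$-generic filter $g\subseteq P\cap X$ with the following properties. We have $|X|<\kappa$ and $X\cap\kappa=\lambda$. For each $\beta\in X\cap(\gamma+1)$, every lower bound of $g\cap(P\restriction\beta)$ in $P\restriction\beta$ forces that $\lambda$ passes the tests named at $\beta$.*

*Proof.* Let $P^+$ be $P$ followed by the iterations of all the named tests. It is short because $\Theta$ is regular. By (a) and (b), it is a $\mu$-iteration and forces all the sets $\dot S_i$ of those tests to be $\mu$-large.

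Take a continuous chain $\langle X_\alpha:\alpha<\kappa\rangle$ of elementary submodels of size $<\kappa$ containing all the data. Form a test on $P^+$ by listing everything of the following kinds in $\bigcup_\alpha X_\alpha$: ordinals below $\eta$, names for ordinals below $\kappa$, and names for $\mu$-large sets. Add names that confine passing cardinals to a club. We can thus arrange that if $\lambda$ passes, then $X=X_\lambda$ satisfies $X\cap\kappa=\lambda$ and all its items have been listed below $\lambda$.

Let $g_0$ witness that $\lambda$ passes. Let $g^+$ consist of the conditions in $P^+\cap X$ that some member of $g_0$ forces into the generic filter. A maximal antichain in $X$ has an enumeration of length $\le\kappa$ in $X$. The filter $g_0$ decides the index of its generic member, with value below $\lambda$. So $g^+$ is $X$-generic. It interprets the names in $X$ below $\lambda$ as $g_0$ does. Put $g=g^+\cap P$.

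Let $\dot R$ be the iteration of a test named at $\beta\in X$. Then $(P\restriction\beta)*\dot R$ is a regular suborder of $P^+$ belonging to $X$, and $g^+$ induces an $X$-generic filter on it. In any extension by a generic filter containing $g\cap(P\restriction\beta)$, the second coordinates of this filter generate a filter on $R$. It satisfies the second and third requirements for passing. The first holds because each $\xi_i$ with $i<\lambda$ is decided to be a member of $X\cap\eta$. ∎

For (c), apply the sublemma to two tests, with $P$ trivial.

For (d), suppose that some condition forces $A\in I_\mu$. Passing to the iteration below it, we may assume that $P$ forces this. At $\gamma$, name a test passed by no member of $A$. At each $\beta<\gamma$, name a test passed by no member of $\kappa-\dot B_\beta$.

Since $A\notin I_\mu$, some $\lambda\in A$ passes the test given by the sublemma. With $X$ and $g$ as there, put
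$$q(\beta)=\bigcup_{p\in g}p(\beta)\cup\{\lambda\}\qquad(\beta\in X\cap\gamma).$$
These sets are closed. Inductively, $q\restriction\beta$ is a lower bound of $g\cap(P\restriction\beta)$. So it forces that $\lambda$ passes the test named at $\beta$, and hence that $\lambda\in\dot B_\beta$. Thus $q$ is a condition below $g$. It forces that $\lambda$ passes the test named at $\gamma$, a contradiction. ∎

**Lemma 3.3.** *Let $\mu<\eta$. If $S$ is $\mu$-large, then $\kappa-Tr(S)\in I_\mu$. Otherwise $Tr(S)\in I_\mu$.*

*Proof.* In the first case take the trivial iteration, with $\dot S_0=\check S$.

In the second case, shooting a club through $Sing\cup(\kappa-S)$ is a $\mu$-iteration, and it adds a club $\dot C$ disjoint from $S$. Enumerate the bounded subsets of $\kappa$. Let $\dot\nu_i$ name the index of the initial segment of $\dot C$ that ends with its first point above $i$. For almost all $\lambda$, the sets with index below $\lambda$ are bounded in $\lambda$. If such a $\lambda$ passes, the segments decided by the filter form a club in $\lambda$ disjoint from $S$. ∎

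A *complete $\mu$-iteration* is an iteration of length $\Theta$ such that:

- its proper initial segments are $\mu$-iterations;
- it makes nonstationary every set that fails to be $\mu$-large in some intermediate model.

Every $\mu$-iteration can be continued to a complete one. Each stage has at most $\Theta$ nice names for subsets of $\kappa$, and the usual bookkeeping considers them all. When $S$ is considered, we shoot a club through $Sing\cup(\kappa-S)$ if $S$ is not $\mu$-large, and through $\kappa$ otherwise.

**Lemma 3.4.** *A complete $\mu$-iteration forces Full Reflection at $\kappa$, and every $\mu$-large set of an intermediate model is stationary in the final model. If $I_\zeta$ is proper for all $\zeta<\mu$, then it forces $o(\kappa)=\mu$.*

*Proof.* Every subset of $\kappa$ appears in an intermediate model. By Lemma 3.2, its membership in $I_\zeta$ for $\zeta<\mu$ is the same in all intermediate models that contain it. These ideals contain the nonstationary sets. So a set is stationary in the final model iff it is $\mu$-large.

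For stationary $S$, put $m(S)=-1$ if $S\cap Sing$ is stationary. Otherwise let $m(S)$ be the least $\zeta$ with $S\notin I_\zeta$. Let $T\subseteq Reg$ be stationary.

Suppose $m(S)<m(T)$. Then $T-Tr(S)\in I_\zeta$ for all $\zeta<\mu$. For $\zeta<m(T)$ this holds because $T\in I_\zeta$, and for $\zeta\ge m(T)$ it holds by Lemma 3.3. So $S<T$.

Suppose $m(S)\ge m(T)=\zeta$. Then $Tr(S)\in I_\zeta$ by Lemma 3.3, so $T-Tr(S)$ is stationary.

Thus $S<T$ iff $m(S)<m(T)$, which gives Full Reflection. If $I_\zeta$ is proper, then $m(A_\zeta\cap Reg)=\zeta$. So when all these ideals are proper, $m$ is the order function and $o(\kappa)=\mu$. ∎

## 4. The forcing below $\kappa$

Now assume the hypotheses of Theorem B. For inaccessible $\lambda$, call a forcing *suitable at $\lambda$* if it forces Full Reflection at $\lambda$ and has the form $\mathrm{Add}(\lambda,I)*\dot R$, where $\dot R$ is an iteration at $\lambda$ of any length. Such forcings exist: shoot a club through $Sing$.

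A *code* for such a forcing is a subset of $H_{\lambda^+}$ describing an isomorphic copy of it, with its index sets, conditions and names $\dot B_\beta$.

Being a code for a suitable forcing is a first order property over $H_{\lambda^+}$ with the code as a predicate. Indeed, the chain condition makes the forcing relation for $H_{\lambda^+}$ definable. Also, Full Reflection is first order there, since its clause about subsets of $Reg$ is equivalent to
$$S<T\ \Rightarrow\ (S<S'\text{ or }S'<T)\qquad\text{for all stationary }S,S',T\subseteq Reg .$$

Let $P_\kappa$ be the Easton support iteration that forces, at each inaccessible $\lambda<\kappa$, with the lottery sum of all suitable forcings that have codes. That is, the generic filter chooses one of them and forces with it.

By the standard factor arguments, $P_\kappa\subseteq V_\kappa$ has the $\kappa$-chain condition and preserves cofinalities and GCH. No subsets of $\lambda$ are added after stage $\lambda$. So the extension $W=V[G]$ satisfies Full Reflection at every $\lambda<\kappa$.

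**Lemma 4.1.** *In $W$, let $Q$ be suitable at $\kappa$ and let $q\in Q$. In case (b), assume that $Q$ has a code with a $P_\kappa$-name in $J_{\kappa^++\eta}$. Let $\langle X_\alpha:\alpha<\kappa\rangle$ be a continuous increasing chain of elementary submodels of $H_\chi$ of size $<\kappa$, with $Q,q\in X_0$ and $\alpha\subseteq X_\alpha$.*

*Then there are an inaccessible $\lambda=X_\lambda\cap\kappa$ and an $X_\lambda$-generic filter $g\ni q$ such that $\dot S^g\cap\lambda$ is stationary in $\lambda$ for every name $\dot S\in X_\lambda$ for a stationary subset of $\kappa$.*

*Proof.* Enumerate the following objects in $\bigcup_\alpha X_\alpha$: the conditions, as $q_j$ with $q_0=q$; the maximal antichains, as $\mathcal A_i$; and the names for stationary sets, as $\dot S_i$. Here $i,j<\kappa$. Let $C$ be a club of $\lambda$ such that $X_\lambda\cap\kappa=\lambda$ and the objects with index below $\lambda$ are exactly those in $X_\lambda$. Let $Y\subseteq V_\kappa$ record the relations
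$$q_j\le q_k,\qquad q_j\perp q_k,\qquad q_j\in\mathcal A_i,\qquad q_j\Vdash\gamma\in\dot S_i$$
as sets of tuples of ordinals.

Let $\Phi(Q',\kappa,Y)$ say that $Q'$ is suitable at $\kappa$ and has conditions $q'_j$ $(j<\kappa)$ such that:

- the map $j\mapsto q'_j$ respects the recorded order and incompatibility;
- each recorded antichain is sent to a maximal antichain of $Q'$;
- for each $i$, $Q'$ forces that the following set is stationary: the set of $\gamma$ such that $Y$ records $q_j\Vdash\gamma\in\dot S_i$ for some $q'_j$ in the generic filter.

This is first order in a code for $Q'$, and $Q$ itself satisfies it.

In case (a) we can also satisfy it with a forcing of size $\le\kappa^+$. Take an elementary submodel of $H_\chi$ of size $\kappa^+$ that contains the data and is closed under $\kappa$-sequences. Let $Q'$ be the image of $Q$ in its transitive collapse. The collapse contains all antichains of $Q'$ and all nice names for subsets of $\kappa$, so it is correct about $\Phi$.

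In either case we have, in $V$, a name $\dot Q'\subseteq H_{\kappa^+}$ for a code, to which our indescribability hypothesis applies. Let $\dot Y\subseteq V_\kappa$ be a nice name for $Y$. Let $p$ be any condition forcing the situation just described. By the chain condition, there is a club $D\in V$ forced by $p$ to lie in $C$. We may assume that for inaccessible $\lambda\in D$ we have $p\in P_\lambda=P_\kappa\cap V_\lambda$, and that $\dot Y\cap V_\lambda$ is a $P_\lambda$-name for $Y\cap V_\lambda$.

Reflect the statement
$$\text{“}\kappa\text{ is Mahlo, }D\text{ is unbounded, and }p\Vdash_{P_\kappa}\Phi(\dot Q',\kappa,\dot Y)\text{”}.$$
We get a Mahlo $\lambda\in D$ and a name $\dot Q''$ with $p\Vdash_{P_\lambda}\Phi(\dot Q'',\lambda,\dot Y\cap V_\lambda)$. Extend $p$ so that it chooses $\dot Q''$ in the lottery at $\lambda$, below the corresponding condition $q''_0$. By density we may assume that $G$ contains such an extension.

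Let $g$ consist of those $q_j$, $j<\lambda$, for which $q''_j$ is in the generic filter at stage $\lambda$. This set contains $q$, is upward closed in $Q\cap X_\lambda$, and has pairwise compatible members. It meets every maximal antichain in $X_\lambda$. Hence it is an $X_\lambda$-generic filter. The sets $\dot S_i^g\cap\lambda$, $i<\lambda$, are stationary after stage $\lambda$, and they remain so in $W$. ∎

Over $W$, force with $\mathbb C=\mathrm{Add}(\kappa,\eta)$, and let $\langle A_\xi:\xi<\eta\rangle$ be the generic subsets of $\kappa$. The extension satisfies $\Theta^\kappa=\Theta$, so Section 3 applies to it.

**Lemma 4.2.** *In $W^{\mathbb C}$, the ideal $I_\mu$ is proper for every $\mu<\eta$.*

*Proof.* Let a name for a $\mu$-test and a condition $c\in\mathbb C$ be given. We find an extension of $c$ forcing that some cardinal passes the test.

Let $\dot R^+$ name a complete $\mu$-iteration that begins with the iteration $\dot R$ of the test. Put $Q=\mathbb C*\dot R^+$. By Lemma 3.4, $Q$ is suitable at $\kappa$ and forces all the sets $\dot S_i$ of the test to be stationary.

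In case (b) we must check that $Q$ can be chosen simply enough. For $\kappa^+\le\gamma<\delta_\kappa$, the level $J_{\gamma+1}$ contains a map of $\kappa^+$ onto $J_\gamma$. So $J_{\kappa^++\mu+2}$ contains a well-ordering $w$ of type $\mu+1$ on a subset of $\kappa^+$. Identify the coordinates $\xi\le\mu$ of $\mathbb C$ with the field of $w$. Identify the remaining coordinates with a disjoint definable subset of $H_{\kappa^+}$ of the right size. Their order is irrelevant to the $\zeta$-tests with $\zeta\le\mu$.

Since $\Theta=\kappa^+$, short iterations and tests have names in $H_{\kappa^+}$. The relation "$\dot A\in I_\zeta$ is forced", for names over $P_\kappa*\mathbb C$ and short iterations, is therefore defined over $H_{\kappa^+}$ from $w$ and the corresponding relations for smaller ordinals. One formula works for all $\zeta\le\mu$. This recursion along $w$ is completed in $J_{\kappa^++\mu\cdot2+\omega}$.

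Do the bookkeeping for $\dot R^+$ using $<_L$. It is a first order recursion whose initial segments lie in $H_{\kappa^+}$. As $\mu\cdot2+\omega<\eta$, a name for a code of $Q$ belongs to $J_{\kappa^++\eta}$, as required.

In both cases, apply Lemma 4.1 with $q=c$ and a chain containing the name of the test. We get $\lambda$, $X=X_\lambda$ and $g$. The union of the $\mathbb C$-parts of the members of $g$ is a condition below $c$ with domain contained in $(X\cap\eta)\times\lambda$. Extend it to a condition $c^+$ by declaring
$$\lambda\in A_\xi\iff\xi=\mu\qquad(\xi\in X\cap\eta).$$

For $i<\lambda$, the condition $c^+$ decides the ordinal $\xi_i$ of the test to be a member of $X$. So it forces the first requirement for passing. It also forces that the $\dot R$-parts of the members of $g$ generate a filter satisfying the other two requirements. Hence $c^+$ forces that $\lambda$ passes the test. ∎

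Finally, force over $W^{\mathbb C}$ with a complete $\eta$-iteration. By Lemmas 3.4 and 4.2, the resulting model satisfies Full Reflection at $\kappa$ and $o(\kappa)=\eta$.

The forcing over $W$ has the $\kappa^+$-chain condition and adds no sequences of length $<\kappa$. It therefore preserves cofinalities, GCH below $\kappa$, and Full Reflection below $\kappa$. It adds $\Theta$ subsets of $\kappa$ and has only $\Theta$ nice names for them, so $2^\kappa=\Theta$. This proves Theorem B. ∎
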